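\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[body={5.6in,8.3in}]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\EZ}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\oH}{\overline H}
\newcommand{\oL}{\overline L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[The homogenization error in a Poissonian potential]{The exact homogenization error for viscous Hamilton-Jacobi equations in a Poissonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
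We find the leading term of the error in the stochastic homogenization of a viscous Hamilton-Jacobi equation with a Poissonian potential. The Hamiltonian is convex and positively homogeneous of any degree $\gamma>1$, and the dimension $d$ is arbitrary. We prove that the error, multiplied by $|\log\ep|^{\gamma'/d}$, converges almost surely at every point, for all Lipschitz initial data. The limit is a constant, given by a nonlinear shape optimization problem, times the time for which the optimal macroscopic trajectory stays idle. This extends Sznitman's quenched survival asymptotics to equations which cannot be linearized. In the quadratic case it gives the second term in his large deviation principle. The proof continues the effective Hamiltonian to levels below its minimum.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast, as $\ep\to0$, the solution $u^\ep$ of
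\begin{equation}\label{HJ}
\left\{\begin{aligned}
&u^\ep_t-\ep\Delta u^\ep+H(Du^\ep)=V(\tfrac x\ep,\omega)&&\text{in }\Rd\times(0,\infty),\\
&u^\ep=u_0&&\text{on }\Rd\times\{0\}
\end{aligned}\right.
\end{equation}
approaches its homogenized limit. The potential $V\ge0$ is a sum of bumps placed at the points of a Poisson process of intensity $\nu$, and $u_0$ is Lipschitz. The model Hamiltonian is $H(p)=|p|^\gamma$ with $\gamma>1$, but we need neither symmetry nor smoothness. The precise hypotheses are in Section~\ref{PL}.

The limit is the solution $u$ of a deterministic problem
\begin{equation}\label{HJeff}
u_t+\oH(Du)=0\quad\text{in }\Rd\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Our main result (Theorem~\ref{MAIN} in Section~\ref{MR}) is the almost sure expansion
\begin{equation}\label{expansion}
u^\ep(x,t)=u(x,t)+\la_*\Big(\frac{\nu}{d\,|\log\ep|}\Big)^{\gamma'/d}\big(\Theta(x,t)+o(1)\big),\qquad\gamma':=\frac\gamma{\gamma-1}.
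\end{equation}
The constant $\la_*>0$ depends only on $H$ and $d$. The deterministic number $\Theta(x,t)\in[0,t]$ is the part of the time $t$ that an optimal trajectory for \eqref{HJeff} does not use for travel. It equals $t$ when $x$ is a global minimum point of $u_0$, so the logarithmic rate is attained.

\medskip

Qualitative homogenization of convex viscous Hamilton-Jacobi equations is due to Lions and Souganidis \cite{LS} and to Kosygina, Rezakhanlou and Varadhan \cite{KRV}. Unbounded potentials such as ours were treated by Armstrong and Souganidis \cite{AS}; see also Armstrong and Tran \cite{AT}. Error estimates in random media were obtained by Armstrong, Cardaliaguet and Souganidis \cite{ACS} for first-order equations and by Armstrong and Cardaliaguet \cite{AC} for viscous ones. The estimates of \cite{AC} degenerate at the minimum of $\oH$. The algebraic rate proved there for the initial value problem requires a hypothesis which rules out a flat spot of $\oH$, and which \eqref{HJ} does not satisfy. For comparison, in periodic media Liu, Tran and Yu \cite{LTY} recently obtained the sharp rate $\ep|\log\ep|$ for quadratic Hamiltonians.

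When $H(p)=|p|^2$, the Hopf-Cole transformation turns \eqref{HJ} into the equation for Brownian motion among Poissonian obstacles, and much more is known. Following the annealed asymptotics of Donsker and Varadhan \cite{DV}, Sznitman \cite{Sz93} proved the quenched survival asymptotics, which are \eqref{expansion} for $u_0=0$. He also proved large deviation principles for displacements of order $t$ \cite{Sz94} and of order $t/(\log t)^{2/d}$ \cite{Sz95}, and a linear bound on crossing times \cite{SzCV}; see the book \cite{Szb}. These proofs rest on the Feynman-Kac formula and on spectral theory, neither of which is available for other $H$.

To our knowledge, the order of the error in \eqref{HJ} was not known for any non-quadratic $H$, even for $u_0=0$. For general $u_0$, \eqref{expansion} appears to be new in the quadratic case as well. The closest result of this form that we know is that of Pisztora and Povel \cite{PP}, on the slowdown of a one-dimensional random walk in a random environment.

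\medskip

Section~\ref{PL} contains the hypotheses and basic facts about two control problems. In Section~\ref{MR} we state the results and outline the proofs. Section~\ref{CP} identifies the cost of waiting in a clearing of the Poisson cloud. In Section~\ref{SP} we homogenize a control problem with stopping, and in Section~\ref{EH} we study its effective Hamiltonian. Theorem~\ref{MAIN} is proved in Section~\ref{PH}, and Section~\ref{P} discusses the quadratic case. Two constructions of subsolutions are deferred to Appendix~\ref{A}.

\section{Preliminaries}\label{PL}

\subsection{Notation and conventions}
We write $B(x,r)$ for an open ball, $B_r:=B(0,r)$, $\ell_p(y):=p\cdot y$ and $q:=\min\{2,\gamma'\}$. We fix an even, smooth probability density $\zeta$ supported in $B_1$ and set $\zeta_r:=r^{-d}\zeta(\cdot/r)$. The letter $P$ denotes a bound on the Lipschitz constant of the data. Constants $C,c>0$ may depend on $d$, $H$, the law of $V$ and $P$, and may change from line to line. The threshold implicit in ``small $\la$'' may depend on all parameters fixed beforehand.

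\subsection{Assumptions on the coefficients}
Let $d\ge1$ and $\gamma>1$. We assume that $H:\Rd\to\R$ is convex and that
\[
H(sp)=s^\gamma H(p)\quad\text{for }s\ge0,\qquad H(p)>0\quad\text{for }p\ne0 .
\]
Then $H(p)$ is comparable to $|p|^\gamma$, and $L(a):=\sup_p(-a\cdot p-H(p))$ is comparable to $|a|^{\gamma'}$. Moreover,
\begin{equation}\label{Hlip}
|H(p+p')-H(p)|\le C(|p|+|p'|)^{\gamma-1}|p'| .
\end{equation}
The potential is $V(y)=\sum_jW(y-y_j)$, where $\{y_j\}$ is a Poisson process of intensity $\nu>0$. The function $W\ge0$ is Lipschitz, supported in $B_{r_0}$ and not identically zero. We write $\Prob$ and $\E$ for probability and expectation with respect to the cloud. By the Borel-Cantelli lemma, almost surely
\begin{equation}\label{Vlog}
\sup_{y}\,V(y)/\log(2+|y|)<\infty .
\end{equation}

\subsection{Subsolutions}
Let $U$ be locally bounded. A \emph{$(U,\la)$-subsolution} is a locally Lipschitz function $\phi$ such that
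\[
-\Delta\phi+H(D\phi)\le U-\la\qquad\text{in the sense of distributions.}
\]
Since $H$ is convex, we may take convex combinations and mollifications of subsolutions, provided we do the same to the right sides. Since $H$ is homogeneous,
\begin{equation}\label{scaling}
\phi_R:=R^{2-\gamma'}\phi(\cdot/R)\quad\text{is a }\big(R^{-\gamma'}U(\cdot/R),R^{-\gamma'}\la\big)\text{-subsolution.}
\end{equation}
Testing with $\xi^{\gamma'}$, where $\xi\ge0$ is a cutoff function, and using Young's inequality gives
\begin{equation}\label{test}
\int\xi^{\gamma'}\big(c|D\phi|^\gamma+\la-U\big)\le C\int|D\xi|^{\gamma'} .
\end{equation}
In particular, if $U-\la\le M$ in $B(x,2r)$ and $M\ge1$, then
\begin{equation}\label{cacc}
|D(\phi*\zeta_r)(x)|\le C\fint_{B(x,r)}|D\phi|\le C(M+r^{1-\gamma'}).
\end{equation}

\subsection{Two control problems}
In this subsection $V$ may be any nonnegative continuous function of polynomial growth. Let $Z$ be a standard Brownian motion, with expectation $\EZ$. For a bounded, progressively measurable control $\alpha$, put $X_s=x+\int_0^s\alpha+\sqrt2Z_s$. For $0<\la\le1$ define
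\begin{align*}
S_t\varphi(x)&:=\inf_\alpha\ \EZ\Big[\int_0^t\big(L(\alpha_s)+V(X_s)\big)ds+\varphi(X_t)\Big],\\
S^\la_t\varphi(x)&:=\inf_{\alpha,\,\sigma\le t}\EZ\Big[\int_0^\sigma\big(L(\alpha_s)+V(X_s)\big)ds+\la(t-\sigma)+\varphi(X_\sigma)\Big],
\end{align*}
where $\sigma$ ranges over stopping times. In the second problem the controller may stop and then pay $\la$ per unit time. The viscosity solution of \eqref{HJ} that we consider is the value function
\[
u^\ep(x,t):=\ep\,S_{t/\ep}\big(\ep^{-1}u_0(\ep\,\cdot)\big)(x/\ep).
\]

We use the following standard facts \cite{FS,Kr}. The value functions of Lipschitz data are continuous. Both $S$ and $S^\la$ are monotone semigroups which commute with constants. For every $\alpha$ and $\sigma\le t$,
\begin{equation}\label{DPP}
S_t\varphi(x)\le\EZ\Big[\int_0^\sigma(L+V)\,ds+S_{t-\sigma}\varphi(X_\sigma)\Big],
\end{equation}
and the same holds for $S^\la$. Directly from the definitions, $S^\la_t\le S_t$ and $S^\la_{t+s}\varphi\le S^\la_t\varphi+\la s$.

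\begin{lem}\label{basic}
Let $\varphi,\psi$ be $P$-Lipschitz and $t\ge1$. The following hold with constants independent of $V$ and $\la$.
\begin{enumerate}
\item[(i)] $|S^\la_s\varphi-\varphi|\le Ct$ for $0\le s\le t$.
\item[(ii)] If $\kappa,\kappa'\ge0$ and $\varphi(y)\le\psi(y)+\kappa|y-x|+\kappa'|y-x|^q$ for all $y$, then $S^\la_t\varphi(x)\le S^\la_t\psi(x)+C(\kappa t+\kappa't^q)$.
\item[(iii)] Requiring that $X$ stay in $\overline B(x,r)$ up to time $\sigma$ increases $S^\la_t\varphi(x)$ by at most $Ct^2/r$. In particular, changing $V$ outside $\overline B(x,r)$ changes $S^\la_t\varphi(x)$ by at most $Ct^2/r$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $L(a)-P|a|\ge c|a|^{\gamma'}-C$, the cost of $(\alpha,\sigma)$ is at least $\varphi(x)+c\,\EZ\int_0^\sigma|\alpha|^{\gamma'}-Ct$. The choice $\sigma=0$ costs at most $\varphi(x)+t$. This proves (i). It also shows that nearly optimal pairs satisfy $\EZ\int_0^\sigma|\alpha|^{\gamma'}\le Ct$, and hence $\EZ\sup_{s\le\sigma}|X_s-x|^q\le Ct^q$. Using a nearly optimal pair for $\psi$ gives (ii).

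A nearly optimal pair exits $B(x,r)$ before $\sigma$ with probability at most $Ct/r$. By the first sentence of the proof, stopping at the exit time increases the conditional cost by at most $Ct$. This gives (iii).
\end{proof}

\begin{lem}\label{reg}
Suppose that $\varphi$ is smooth, $|D\varphi|\le P$ and $|D^2\varphi|\le C$. Let $v(\cdot,t)$ be $S_t\varphi$ or $S^\la_t\varphi$. Let $\overline v(\cdot,t)$ be the average of $v(\cdot,t+s)$ against a fixed density in $C^\infty_c((0,1))$, and put $v_r:=\overline v*\zeta_r$ for $0<r\le1$. Then $v_r$ is smooth and
\begin{equation}\label{vrsub}
\partial_tv_r-\Delta v_r+H(Dv_r)\le V*\zeta_r .
\end{equation}
If $M\ge1$ and $V(y)\le M(1+|y-x|)$ for all $y$, then with $G:=C(M+r^{1-\gamma'})$ we have, for all $t\geq0$,
\[
|Dv_r(x,t)|\le G,\qquad v(x,t)\le v_r(x,t)+G,\qquad v_r(x,0)\le\varphi(x)+G .
\]
\end{lem}

\begin{proof}
Apply \eqref{DPP} with a constant control $a$ and a constant $\sigma$, mollify, and let $\sigma\to0$. This gives $\partial_tv_r-\Delta v_r-a\cdot Dv_r-L(a)\le V*\zeta_r$. Maximizing over $a$ yields \eqref{vrsub}.

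It\^o's formula gives $v(\cdot,s)\ge\varphi-Cs$, so $\partial_tv\ge-C$ by the semigroup property. We may therefore apply \eqref{cacc} to $v_{r'}$ and let $r'\to0$, which gives
\[
\fint_{B(y,r)}|D\overline v|\le C\big(M(1+|y-x|)+r^{1-\gamma'}\big)\qquad\text{for all }y\text{ and }r\le1 .
\]
Consequently $|Dv_r(y,t)|$ and $\int_{B(y,1)}|\overline v-v_r|$ are at most $CG(1+|y-x|)$. For $s\in(0,1)$, \eqref{DPP} with $\alpha=0$ gives
\[
v(x,t)\le v(x,t+s+1)+C\le\EZ\,v(x+\sqrt2Z_1,t+s)+CM .
\]
Averaging in $s$ and using the two preceding bounds gives $v\le v_r+CG$ at $x$. The last inequality follows by taking $\alpha=0$.
\end{proof}

\section{The main results and proof overview}\label{MR}

Let $\Lambda(U)$ be the supremum of those $\la$ for which there is a $(U,\la)$-subsolution in $\Rd$. Define
\begin{equation}\label{lastar}
\la_*:=\sup_{A>0}\ \inf_{|K|\le1}\Lambda(A\one_{K^c}),\qquad\la_\ep:=\la_*\Big(\frac\nu{d\,|\log\ep|}\Big)^{\gamma'/d},
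\end{equation}
where $K$ ranges over Borel sets. We will see that $0<\la_*<\infty$. Let $\oL$ be the Legendre transform of $\oH$. The solution of \eqref{HJeff} is
\[
u(x,t)=\min_y\Big(u_0(y)+t\oL\Big(\frac{x-y}t\Big)\Big),
\]
and we denote the set of minimizers by $Y(x,t)$.

\begin{thm}\label{MAIN}
There are deterministic functions $\oH,\tau:\Rd\to[0,\infty)$, with $\oH$ convex and superlinear, such that almost surely the following holds. For every Lipschitz $u_0$, every $x\in\Rd$ and every $t>0$,
\[
\lim_{\ep\to0}\frac{u^\ep(x,t)-u(x,t)}{\la_\ep}=\Theta(x,t):=\min_{y\in Y(x,t)}\big(t-\tau(x-y)\big)_+ .
\]
Moreover, $-o(1)\le(u^\ep-u)/\la_\ep\le t+o(1)$ uniformly on compact subsets of $\Rd\times[0,\infty)$.
\end{thm}

\begin{thm}\label{MAIN2}
The function $\tau$ is upper semicontinuous, positively homogeneous of degree one, and satisfies $c|v|\le\tau(v)\le C|v|$. The set $\{\oH=0\}$ is a neighborhood of the origin, and $\oH(p)\ge c\dist(p,\{\oH=0\})$ for all $p$.
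\end{thm}

Since $u^\ep\to u$, the function $\oH$ is the usual effective Hamiltonian. Theorem~\ref{MAIN2} implies that $\oL(v)>0$ for $v\ne0$. Hence, if $x$ is a global minimum point of $u_0$, then $Y(x,t)=\{x\}$ and $\Theta(x,t)=t$. In that case
\[
\lim_{\ep\to0}\ \la_\ep^{-1}\sup_{B(x,1)\times[0,t]}|u^\ep-u|=t\qquad\text{almost surely.}
\]

The mechanism is as follows. The controller needs the time $\tau(x-y)$ to travel between $x$ and $y$, and spends what is left in a clearing of the cloud. Staying in a well-shaped clearing of volume $R^d$ costs $\la_*R^{-\gamma'}$ per unit time. A given point has such a clearing around it with probability about $e^{-\nu R^d}$. So a waiting cost $\la$ is available with probability about $e^{-b(\la)}$, where
\begin{equation}\label{bdef}
b(\la):=\nu(\la_*/\la)^{d/\gamma'},\qquad\text{so that}\quad b(\la_\ep)=d\,|\log\ep| .
\end{equation}
Thus $\la_\ep$ is the best price available in a box of side $1/\ep$.

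The first step, in Section~\ref{CP}, makes this precise. Coarse graining into vacant and occupied cubes is familiar from the linear theory \cite{Szb,BK}. There the Rayleigh quotient allows one to truncate and localize eigenfunctions. We have no Rayleigh quotient, and use convex combinations of subsolutions instead.

The second step is to homogenize the stopped problem $S^\la$ when $\la$ is slightly smaller than $\la_\ep$. In this range no clearing is cheaper than stopping, so there is a strict subsolution. It prevents optimal paths from lingering, and this gives concentration. We obtain a convex Hamiltonian $\oH_\la$, with minimum close to $-\la$, which describes $S^\la$ up to an error $O(\la^3)$.

The third step is to let $\la\to0$. In \cite{AS}, the Hamiltonian $\oH$ is encoded by the homogenized solutions of the metric problem at levels $\mu>\min\oH$, which are the support functions of its sublevel sets. The sublevel sets of $\oH_\la$ continue these functions to $\mu<0$, and $\tau$ is the left derivative at $\mu=0$. It exists and is finite by concavity in $\mu$.

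\section{The clearing problem}\label{CP}

A \emph{$\theta$-cube} is a set $\theta(z+[0,1]^d)$ with $z\in\mathbb Z^d$. Given $g:\Rd\to[0,1]$ and $\delta\in(0,1)$, we call a $\theta$-cube $Q$ \emph{vacant} if $\fint_Qg<\delta$. Given $\kappa\in(0,1)$ and a union $\cC$ of $\theta$-cubes, $\cC^+$ denotes the union of the concentric closed cubes of side $(1+\kappa)\theta$. We will use Lemmata~\ref{supply} and~\ref{glue} from the appendix.

\begin{lem}
We have $0<\la_*<\infty$.
\end{lem}

\begin{proof}
For the upper bound, let $K$ be a ball and use \eqref{test} with $\xi$ supported in $K$. For the lower bound, let $|K|\le1$ and apply Lemma~\ref{supply} with $g=\one_{K^c}$, $\theta=2$ and $\delta=1/2$. No cube is vacant, so $s\ge c$ everywhere. For small $t>0$, independent of $K$,
\[
-\Delta(t\Psi)+H(tD\Psi)\le tg-ts+Ct^\gamma\le\one_{K^c}-ct/2 .\qedhere
\]
\end{proof}

\subsection{The absence of cheap clearings}

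\begin{prop}\label{lower}
Let $0<\la<\la_*$. There is $\kappa\in(0,1)$ such that, for each $\delta\in(0,1)$, there are $\theta,\Gamma_0,A>0$ with the following property. Suppose that $g:\Rd\to[0,1]$ and that each ball of radius $\Gamma_0$ contains at most $(1+\kappa)\theta^{-d}$ vacant $\theta$-cubes. Then there is an $(Ag,\la)$-subsolution $\phi$ in $\Rd$ with $|\phi|+|D\phi|\le A$.
\end{prop}

\begin{proof}
Fix $\la_1\in(\la,\la_*)$ and put $t:=\la/\la_1$. By \eqref{lastar} and \eqref{scaling}, there are $\kappa\in(0,1)$ and $A_0\ge\max\{1,\la_1\}$ such that
\begin{equation}\label{room}
\Lambda(A_0\one_{K^c})>\la_1\qquad\text{whenever }|K|\le(1+\kappa)^{d+1}.
\end{equation}
Let $\theta<1$ be chosen below, and let $n$ be the integer part of $(1+\kappa)\theta^{-d}$. Take $\Gamma$ from Lemma~\ref{glue}, for the strength $A_0$, and set $\Gamma_0:=(n+2)(\Gamma+\sqrt d)$.

Let $O$ be the union of the vacant cubes. Any $n+1$ cubes which are connected by links lie in a ball of radius $\Gamma_0$. Hence each cluster $\cC$ of $O$ has at most $n$ cubes, and $|\cC^+|\le(1+\kappa)^{d+1}$. By \eqref{room} and Lemma~\ref{glue}, there is a $(C_2A_0\one_{O^c},\la_1)$-subsolution $\phi_1$, with $\phi_1$ and $D\phi_1$ bounded independently of $g$.

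Take $\Psi$ and $s$ from Lemma~\ref{supply}, and put $A_1:=2C_2A_0/(c_0\delta)$ and $\phi:=t\phi_1+A_1\Psi$. By convexity,
\[
-\Delta\phi+H(D\phi)\le C_2A_0\one_{O^c}-\la+A_1g-A_1s+C(1-t)^{1-\gamma}(A_1\theta s/\delta)^\gamma .
\]
Since $s\le1$, we can fix $\theta$ so small that the last term is at most $A_1s/2$. As $A_1s/2\ge C_2A_0\one_{O^c}$, the right side is at most $A_1g-\la$.
\end{proof}

We call a closed ball \emph{$\la$-expensive} if there is a $C^2$ function $w$ such that, on this ball,
\begin{equation}\label{expensive}
-\Delta w+H(Dw)<V-\la-\la^2,\qquad|Dw|<1,\qquad|w|<\la^{-1}.
\end{equation}
This is a measurable event, since $w$ may be taken to be a rational polynomial.

\begin{cor}\label{noclear}
Let $\eta\in(0,1)$. For small $\la$ and all $\rho\ge\la^{-1}$,
\[
\Prob\big[\overline B_\rho\text{ is not }\la\text{-expensive}\big]\le\rho^de^{-(1-\eta)b(\la)} .
\]
\end{cor}

\begin{proof}
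Define $R$ by $\nu R^d=(1-\eta)b(\la)$, so that $\la=(1-\eta)^{\gamma'/d}\la_*R^{-\gamma'}$. Fix $\la_1$ strictly between $(1-\eta)^{\gamma'/d}\la_*$ and $\la_*$, and take $\kappa$ from Proposition~\ref{lower} for $\la_1$.

Consider a cube $Q$ of large side $\ell$. Away from an $r_0$-neighborhood of its boundary, it contains $(1-o(1))\ell^d$ disjoint unit cubes. If $j$ of these contain a Poisson point, then $\int_Q\min\{1,V\}\ge cj$. Thus $\fint_Q\min\{1,V\}<\delta$ implies that at most $\delta\ell^d/c$ of them contain a point. We fix $\delta$ so small that the latter event has probability at most $\exp(-(1-\kappa/3)\nu\ell^d)$ for large $\ell$. These events are independent for cubes $Q$ with disjoint interiors.

Take $\theta,\Gamma_0,A$ from Proposition~\ref{lower}. Set $g(x):=\min\{1,V(Rx)\}$ for $|x|\le2\rho/R$, and $g(x):=1$ otherwise. By a union bound, the hypothesis of the proposition fails with probability at most
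\[
C'(\rho/R)^d\exp\big(-(1-\kappa/3)(1+\kappa)\nu R^d\big)\le\rho^de^{-\nu R^d},
\]
where $C'$ is independent of $R$ and $\rho$, and $R$ is large. If the hypothesis holds, then by \eqref{scaling} the function $\phi_R$ is a $(V,\la_1R^{-\gamma'})$-subsolution in $B_{2\rho}$. It satisfies $|\phi_R|\le AR^{2-\gamma'}$ and $|D\phi_R|\le AR^{1-\gamma'}$. For small $\la$, a sufficiently fine mollification of $\phi_R$ satisfies \eqref{expensive}.
\end{proof}

\subsection{The existence of cheap clearings}
For a compactly supported probability measure $m$, put
\[
I(m):=\sup_{\phi\in C^\infty(\Rd)}\int\big(\Delta\phi-H(D\phi)\big)\,dm .
\]
The sets $K$ in \eqref{lastar} can be very irregular. The next proposition replaces them by unions of $\theta$-cubes, against a potential of the critical strength $\theta^{-\gamma'}$.

\begin{prop}\label{upper}
Let $\la>\la_*$, $A\ge1$ and $\kappa\in(0,1/2)$. There is $N_1$ such that the following holds for all small $\theta$. There are a union $\cC\subseteq B_{\theta^{-N_1}}$ of $\theta$-cubes with $|\cC|\le(1-\kappa)^{-1}$, and a probability measure $m$ on $B_{\theta^{-N_1}}$, such that
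\begin{equation}\label{mgood}
I(m)+A\theta^{-\gamma'}m\big((\cC^+)^c\big)\le\la .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: A subsolution with a surplus.}
Let $\eta\in(0,\la_*)$ be chosen below. If $|K|\le1$ and $g=\one_{K^c}$, then the vacant cubes of any grid have total volume at most $(1-\delta)^{-1}$. We may therefore apply Proposition~\ref{lower} at the level $\la_*-\eta$ with small $\delta$. This gives $A_0=A_0(\eta)$ such that each $K$ with $|K|\le1$ has an $(A_0\one_{K^c},\la_*-\eta)$-subsolution $\phi_0$ with $|D\phi_0|\le A_0$.

Given $\theta$, put $A_1:=A_0+\theta^{-\gamma'}$ and choose $K$ with $|K|\le1$ and
\begin{equation}\label{Kopt}
\Lambda(A_1\one_{K^c})\le\la_*+\eta .
\end{equation}
Apply Lemma~\ref{supply} with $g=\one_{K^c}$ and $\delta=\kappa$. The union $O$ of the vacant $\theta$-cubes has volume at most $(1-\kappa)^{-1}$. For $a\in(0,1)$ let $\phi_1:=\phi_0+a\theta^{-\gamma'}\Psi$. By \eqref{Hlip} and $s\le1$,
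\[
H(D\phi_1)-H(D\phi_0)\le CA_0^{\gamma-1}a\kappa^{-1}\theta^{1-\gamma'}s+C(a/\kappa)^\gamma\theta^{-\gamma'}s\le\tfrac12a\theta^{-\gamma'}s .
\]
The last inequality holds if we first fix $a$ small, independently of $\eta$, and then take $\theta$ small. With $a_1:=c_0\kappa a/2$, it follows that
\[
\phi_1\text{ is an }\big(A_1\one_{K^c}-a_1\theta^{-\gamma'}\one_{O^c},\ \la_*-\eta\big)\text{-subsolution.}
\]

\emph{Step 2: The choice of a cluster.}
Form the clusters of $O$ as in Lemma~\ref{glue}, with the strength $A\theta^{-\gamma'}$ and $n=\lceil2\theta^{-d}\rceil$. The link distance $\Gamma$ is bounded by a power of $1/\theta$. We claim that some cluster $\cC$ has no $(A\theta^{-\gamma'}\one_{(\cC^+)^c},\la)$-subsolution in its $\Gamma$-neighborhood.

Otherwise Lemma~\ref{glue} gives a $(C_2A\theta^{-\gamma'}\one_{O^c},\la)$-subsolution $\phi_2$ in $\Rd$. Define $t\in(0,1)$ by $tC_2A=(1-t)a_1$, and note that $t$ does not depend on $\eta$ or $\theta$. The terms with $\one_{O^c}$ cancel in the combination $t\phi_2+(1-t)\phi_1$. Therefore
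\[
\Lambda(A_1\one_{K^c})\ge\la_*+t(\la-\la_*)-\eta .
\]
If we choose $2\eta<t(\la-\la_*)$, this contradicts \eqref{Kopt}.

\emph{Step 3: Duality.}
After a translation by a vector of the grid, the $\Gamma$-neighborhood of $\cC$ lies in a closed ball $B\subseteq B_{\theta^{-N_1}}$. The function $U:=A\theta^{-\gamma'}\one_{(\cC^+)^c}$ is lower semicontinuous. Hence $\int(-\Delta\phi+H(D\phi)-U)\,dm$ is convex in $\phi\in C^\infty(\Rd)$, and is affine and upper semicontinuous on the compact set of probability measures $m$ on $B$. By Step~2, its maximum over $m$ is at least $-\la$ for each $\phi$. The minimax theorem \cite{Fan} gives a single $m$ for which it is at least $-\la$ for all $\phi$. This is \eqref{mgood}.
\end{proof}

\begin{cor}\label{clear}
Let $\eta>0$. There is $N_2$ such that, for small $\la$, there is a deterministic probability measure $m$ on $B_{\la^{-N_2}}$ with
\[
\Prob\Big[I(m)+\int V*\zeta\,dm\le\la\Big]\ge e^{-(1+\eta)b(\la)} .
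\]
\end{cor}

\begin{proof}
Choose $\la_1>\la_*$ and $\kappa\in(0,1/2)$ with $(1+2\kappa)^d(1-\kappa)^{-1}(\la_1/\la_*)^{d/\gamma'}<1+\eta$. Define $R$ by $\la=\la_1R^{-\gamma'}$, and put $\ell:=2(r_0+1)/\kappa$. Apply Proposition~\ref{upper} at the level $\la_1$ with $\theta=\ell/R$ and $A=1+2\ell^{\gamma'}\E V(0)$, and then dilate by $R$. By \eqref{scaling}, we obtain a union $\cC$ of $\ell$-cubes with $|\cC|\le R^d/(1-\kappa)$, and a measure $m$ on a ball of radius $\la^{-N_2}$, such that
\[
I(m)+2\,\E V(0)\,m\big((\cC^+)^c\big)\le\la .
\]
Let $F$ be the union of the concentric cubes of side $(1+2\kappa)\ell$. Condition on the event that $F$ contains no Poisson point, which has probability $e^{-\nu|F|}$. Then $V*\zeta=0$ on $\cC^+$, and the conditional mean of $V*\zeta$ is at most $\E V(0)$ everywhere. By Markov's inequality, the event in the statement has conditional probability at least $1/2$. Finally, $\frac12e^{-\nu|F|}\ge e^{-(1+\eta)b(\la)}$ for small $\la$.
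\end{proof}

\section{The stopped problem}\label{SP}

Put $h=h(\la):=\la^{-N}$, where $N:=(8d+20)\gamma'+3d+12$, and define
\[
\oH_\la(p):=-h^{-1}\,\E\big[S^\la_h\ell_p(0)\big].
\]
This function is convex, because $S^\la_h\ell_p(0)$ is an infimum of affine functions of $p$. We have
\begin{equation}\label{Hbounds}
\max\{H(p)-\E V(0),\,-\la\}\le\oH_\la(p)\le H(p).
\end{equation}
The lower bounds come from a constant control and from $\sigma=0$. The upper bound follows from $V\ge0$ and $L(a)+a\cdot p\ge-H(p)$. In particular the $\oH_\la$ are locally Lipschitz, uniformly in $\la$.

\subsection{Affine data}
We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Ta} in the following form. Let $f$ be a function on a finite product of probability spaces and let $\cG$ be an event. Suppose that for each $\omega\in\cG$ there are $c_i\ge0$ with $\sum c_i^2\le\Sigma^2$ such that $f(\omega')\le f(\omega)+k+\sum c_i\one_{\{\omega_i\ne\omega_i'\}}$ for all $\omega'$. Then, for $a\in\R$ and $s>0$,
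\begin{equation}\label{Tal}
\Prob\big[\cG\cap\{f\le a\}\big]\ \Prob[f\ge a+k+s]\le\exp(-s^2/4\Sigma^2).
\end{equation}

\begin{prop}\label{block}
For small $\la$ we have $\oH_\la(0)\le-\la+C\la^3$. Let $\mathcal E(\la,\rho)$ be the event that
\begin{equation}\label{blockeq}
\big|S^\la_h\ell_p(x)-p\cdot x+h\oH_\la(p)\big|\le C\la^3h\qquad\text{for all }|x|\le\rho\text{ and }|p|\le P .
\end{equation}
If $\eta\in(0,1)$, $\la$ is small and $\rho\ge h^2$, then $\Prob[\mathcal E(\la,\rho)^c]\le\rho^de^{-(1-\eta)b(\la)}$.
\end{prop}

\begin{proof}
Fix $|p|\le P$. Let $\mathcal Q$ be the family of $1$-cubes which meet $\overline B_{h^2+r_0}$. Let $V^\sharp$ be the potential generated by the points in these cubes, so that $V^\sharp=V$ on $\overline B_{h^2}$. Let $\cG$ be the event that $\overline B_{h^2}$ is $\la$-expensive and that each cube in $\mathcal Q$ contains at most $\la^{-d}$ points. On $\cG$ we have $V^\sharp+|DV^\sharp|\le M:=C\la^{-d}$. By Corollary~\ref{noclear} and the Poisson tail bound, $\Prob[\cG^c]\le\la^3$.

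Let $f$ be $S^\la_h\ell_p(0)$ computed with the potential $\min\{V^\sharp,M\}$. It is a function of the independent configurations in the cubes of $\mathcal Q$. By Lemma~\ref{basic}(iii), $|f-S^\la_h\ell_p(0)|\le C$ on $\cG$.

\emph{Step 1: Good controls do not linger.}
Fix $\omega\in\cG$, and let $v(\cdot,t):=S^\la_t\ell_p$, computed with $V^\sharp$. By Lemma~\ref{basic}(iii) there is a pair $(\alpha,\sigma)$ of cost $J\le v(0,h)+C$ for which $X$ stays in $\overline B_{h^2}$ up to time $\sigma$. For $Q\in\mathcal Q$ put $Q':=(Q+B_{r_0})\cap\overline B_{h^2}$ and $a_Q:=\EZ\int_0^\sigma\one_{Q'}(X_s)\,ds$. We claim that
\begin{equation}\label{occ}
a_Q\le C\la^{3d+8}h .
\end{equation}
We bend $v$ towards a strict subsolution near one of its level sets. A related device is used to localize the metric problem in \cite{AC}.

Take $w$ from \eqref{expensive}, and take $v_r$ and $G\ge1$ from Lemma~\ref{reg} with $r:=\la^{4d+10}$. We may assume that $Q'$ contains a point $x_Q$. Define
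\[
\beta(t):=v_r(x_Q,t)-w(x_Q),\qquad z:=v_r-w-\beta(t),\qquad\kappa:=\frac{\la^2}{8G^2},
\]
\[
k(z):=\frac1{2\cosh(\kappa z)},\qquad\widetilde v:=v_r-\int_0^zk .
\]
Then $\beta'\le\la$, $|Dz|\le2G$, $|k'|\le\kappa k$ and $|\widetilde v-v_r|\le1/\kappa$. On $Q'$ we have $|z|\le CG$, and hence $k(z)\ge1/4$ for small $\la$. Direct differentiation gives
\begin{gather*}
\partial_t\widetilde v=(1-k)\partial_tv_r+k\beta',\qquad D\widetilde v=(1-k)Dv_r+kDw,\\
\Delta\widetilde v=(1-k)\Delta v_r+k\Delta w-k'|Dz|^2 .
\end{gather*}
By convexity, \eqref{vrsub} and \eqref{expensive}, we have in $\overline B_{h^2}$
\[
\partial_t\widetilde v-\Delta\widetilde v+H(D\widetilde v)\le V+Mr-\la^2k+4\kappa G^2k\le V+Mr-\tfrac18\la^2\one_{Q'} .
\]
Apply It\^o's formula to $\widetilde v(X_s,h-s)$ and use $-\alpha\cdot D\widetilde v\le L(\alpha)+H(D\widetilde v)$. Since $v_r(y,t)\le p\cdot y+\la(t+1)$ and $v\le v_r+G$, we obtain
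\[
v(0,h)\le J+Mrh+G+1+2/\kappa-\tfrac18\la^2a_Q .
\]
Thus $a_Q\le C(\la^{-2}Mrh+\la^{-4}G^2)$. Since $G\le C\la^{-(4d+10)\gamma'}$, the choice of $N$ gives \eqref{occ}.

\emph{Step 2: Concentration.}
Using the same pair $(\alpha,\sigma)$ in any other configuration $\omega'$ gives
\[
f(\omega')\le f(\omega)+C+\sum_QMa_Q\one_{\{\omega_Q\ne\omega_Q'\}} .
\]
Since $\sum a_Q\le Ch$, \eqref{occ} yields $\sum(Ma_Q)^2\le C\la^{d+8}h^2$. Apply \eqref{Tal} with $s=\la^3h$ on each side of a median $\overline f$ of $f$. This gives
\[
\Prob\big[\cG\cap\{|f-\overline f|>2\la^3h\}\big]\le6\exp(-c\la^{-d-2})\le\exp(-\la^{-d}).
\]
Since $|S^\la_h\ell_p(0)|\le Ch$ and $\Prob[\cG^c]\le\la^3$, it follows that $|\overline f+h\oH_\la(p)|\le C\la^3h$. Therefore the inequality in \eqref{blockeq} holds at $(0,p)$ on $\cG$, outside an event of probability $\exp(-\la^{-d})$.

\emph{Step 3: Uniformity.}
Take a $\la^{N+d}$-net of points $x$ in $\overline B_\rho$ and a $\la^3$-net of slopes $p$ in $\overline B_P$. Apply Corollary~\ref{noclear} once, to $\overline B_{2\rho}$ and with $\eta/2$. Use a union bound for the point counts and for the translates of the event in Step~2. The total probability of failure is at most
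\[
(2\rho)^de^{-(1-\eta/2)b(\la)}+\rho^d\la^{-C}\exp(-\la^{-d})\le\rho^de^{-(1-\eta)b(\la)},
\]
because $b(\la)=o(\la^{-d})$.

It remains to pass from the nets to all $(x,p)$. By Lemma~\ref{basic}(ii), $S^\la_h\ell_p(x)-p\cdot x$ is $Ch$-Lipschitz in $p$. When $x$ moves to a net point $x'$ with $|x-x'|\le\la^{N+d}$, this quantity changes by at most $C+Mh|x-x'|\le C$. To see this, translate a nearly optimal path confined to a ball of radius $h^2/2$. This proves \eqref{blockeq}.

\emph{Step 4: The value at $p=0$.}
On $\cG$, It\^o's formula for $w$ gives $\EZ\int_0^\sigma(L+V)\ge\la\EZ\sigma-2/\la$ for paths confined to $\overline B_{h^2}$. Hence $S^\la_h\ell_0(0)\ge\la h-2/\la-C$ on $\cG$. Since $S^\la_h\ell_0\ge0$ always, we get $\oH_\la(0)\le-\la+C\la^3$.
\end{proof}

\subsection{Lipschitz data}
Let $\oL_\la$ be the Legendre transform of $\oH_\la$. The next lemma is an error estimate for a monotone scheme, in the spirit of \cite{BS}.

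\begin{lem}\label{iterate}
There is $N_3\ge N$ with the following property. Suppose that $\la$ is small, $\rho\ge T\ge\la^{-N_3}$ and $\mathcal E(\la,\rho)$ occurs. Let $\varphi$ be $P$-Lipschitz and let $U$ be the Hopf-Lax solution of $U_t+\oH_\la(DU)=0$ with $U(\cdot,0)=\varphi$. Then
\[
|S^\la_t\varphi(x)-U(x,t)|\le CT\Big(\la^3+\frac{T+|x|}\rho\Big)\qquad\text{for }x\in\Rd,\ 0\le t\le T .
\]
\end{lem}

\begin{proof}
Put $r:=\sqrt T$, and choose $N_3$ so that $(h/r)^{q-1}\le\la^3$ and $h\le r\le\la^3T$. By Lemma~\ref{basic}(i) it suffices to treat times $t=nh$. Also $|S^\la_t\varphi-\varphi|\le CT$ and $|U-\varphi|\le CT$. Put $\kappa:=C_3T/\rho$ with $C_3$ large. We may assume that $\kappa\le1$, since otherwise the estimate is trivial. Put $e:=C_4h(\la^3+\kappa)$ with $C_4$ large.

\emph{The lower bound.}
Let $U^r$ be a space-time mollification of $U$ at scale $r$, forward in time. Then $|U^r-U|\le Cr$, its second derivatives are at most $C/r$, and $U^r_t+\oH_\la(DU^r)\le0$ by convexity. We show by induction that
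\[
S^\la_{nh}\varphi\ge\psi_n:=U^r(\cdot,nh)-\kappa|\cdot|-Cr-ne\qquad\text{for }nh\le T .
\]
This is clear for $n=0$. It holds for $|x|\ge\rho$ by the choice of $\kappa$. If $|x|<\rho$ and $p:=DU^r(x,nh)$, then
\[
|\psi_n(y)-\psi_n(x)-p\cdot(y-x)|\le\kappa|y-x|+Cr^{1-q}|y-x|^q .
\]
Lemma~\ref{basic}(ii) and \eqref{blockeq} now give
\[
S^\la_h\psi_n(x)\ge\psi_n(x)-h\oH_\la(p)-Ch(\la^3+\kappa)\ge\psi_{n+1}(x).
\]
The induction step follows by monotonicity.

\emph{The upper bound.}
Let $U'$ be the Hopf-Lax solution with datum $\varphi*\zeta_r$. Then $|U'-U|\le Cr$, and $U'(\cdot,t)$ is semiconcave with constant $C/r$. Given $x$, choose $y$ with $U'(x,t+h)=U'(y,t)+h\oL_\la((x-y)/h)$, and let $p$ be a supergradient of $U'(\cdot,t)$ at $y$. The minimality of $y$ implies that $p\in\partial\oL_\la((x-y)/h)$. Thus $|x-y|\le Ch$ and $h\oL_\la((x-y)/h)=p\cdot(x-y)-h\oH_\la(p)$. By semiconcavity and the Lipschitz bound, for all $z$,
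\[
U'(z,t)\le U'(x,t+h)+h\oH_\la(p)+p\cdot(z-x)+Cr^{1-q}\big(|z-x|^q+h^q\big).
\]
The same induction gives $S^\la_{nh}\varphi\le U'(\cdot,nh)+\kappa|\cdot|+Cr+ne$.
\end{proof}

\section{The effective Hamiltonian below its minimum}\label{EH}

\subsection{Construction of $\oH$}

\begin{prop}\label{compat}
The limit $\oH=\oH_0:=\lim_{\la\to0}\oH_\la$ exists locally uniformly. For small $\la$,
\begin{equation}\label{compateq}
\big|\oH_{\la'}(p)-\max\{\oH_\la(p),-\la'\}\big|\le C\la^3\qquad\text{for }0\le\la'\le\la\text{ and }|p|\le P .
\end{equation}
\end{prop}

\begin{proof}
First let $\la/2\le\la'\le\la$, and put $T:=(\la/2)^{-N_3}$. By Proposition~\ref{block} there is a configuration in $\mathcal E(\la,T^3)\cap\mathcal E(\la',T^3)$. For this configuration, Lemma~\ref{iterate} gives
\begin{equation}\label{plane}
|S^\la_t\ell_p(x)-p\cdot x+t\oH_\la(p)|\le C\la^3T\qquad\text{for }|x|\le T^2,\ t\le T,
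\end{equation}
and the same with $\la'$ in place of $\la$. Since $S^{\la'}_T\ell_p(0)\le\min\{S^\la_T\ell_p(0),\la'T\}$, we get $\oH_{\la'}(p)\ge\max\{\oH_\la(p),-\la'\}-C\la^3$.

For the reverse inequality, take $(\alpha,\sigma)$ confined to $\overline B_{T^2}$ whose cost is at most $S^{\la'}_T\ell_p(0)+C$. By \eqref{DPP} for $S^\la$ and by \eqref{plane},
\[
\EZ\Big[\int_0^\sigma(L+V)\,ds+p\cdot X_\sigma\Big]\ge-\oH_\la(p)\,\EZ\sigma-C\la^3T .
\]
Adding $\la'(T-\EZ\sigma)$ gives $S^{\la'}_T\ell_p(0)\ge T\min\{-\oH_\la(p),\la'\}-C\la^3T$. This proves \eqref{compateq} in the present case.

Summing over dyadic scales gives \eqref{compateq} for $0<\la'\le\la$. Hence $\oH_\la$ is Cauchy as $\la\to0$, and the case $\la'=0$ follows.
\end{proof}

By \eqref{Hbounds}, $\oH$ is convex, nonnegative and superlinear, and $\oH(0)=0$.

\subsection{The travel time}
For small $\la$ and $\mu\ge-\la$ define
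\[
m^\la_\mu(v):=\max\{p\cdot v:\oH_{2\la}(p)\le\mu\},\qquad\tau_\la(v):=\frac{m^\la_0(v)-m^\la_{-\la}(v)}\la .
\]
The sets on which we maximize contain $0$, because $\oH_{2\la}(0)\le-3\la/2$ by Proposition~\ref{block}. For $\mu\le1$ they lie in a fixed ball. The function $m^\la_\mu(v)$ is concave and nondecreasing in $\mu$. It is continuous and positively homogeneous in $v$.

\begin{prop}\label{tau}
The limit $\tau(v):=\lim_{\la\to0}\tau_\la(v)$ exists for every $v$. Uniformly for $v$ in bounded sets,
\begin{equation}\label{Lexp}
\oL_\la(v)-\oL(v)=\sup_{0<\mu\le\la}\mu\big(1-\tau_\mu(v)\big)+O(\la^2).
\end{equation}
\end{prop}

\begin{proof}
Let $-\la\le\mu\le0$ and $0\le e\le\la/2$. If $\oH_{2\la}(p)\le\mu+e$, then convexity gives $\oH_{2\la}((1-2e/\la)p)\le\mu$. Therefore
\begin{equation}\label{mlip}
m^\la_{\mu+e}(v)\le m^\la_\mu(v)+Ce|v|/\la .
\end{equation}
Suppose that $\la/2\le\la'\le\la$ and $-\la'\le\mu\le0$. By \eqref{compateq}, the $\mu$-sublevel set of each of $\oH_{2\la}$ and $\oH_{2\la'}$ lies in the $(\mu+C\la^3)$-sublevel set of the other. Using \eqref{mlip} and summing over dyadic scales, we find
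\begin{equation}\label{mcomp}
|m^\la_\mu(v)-m^{\la'}_\mu(v)|\le C\la^2|v|\qquad\text{for all }0<\la'\le\la\text{ and }-\la'\le\mu\le0 .
\end{equation}
By concavity, $(m^\la_0-m^\la_{-\la'})/\la'\le\tau_\la$. With \eqref{mcomp}, this gives $\tau_{\la'}(v)\le\tau_\la(v)+C\la|v|$ for $\la/2\le\la'\le\la$. A further dyadic summation yields
\begin{equation}\label{taumono}
0\le\tau_{\la'}(v)\le\tau_\la(v)+C\la|v|\qquad\text{for all }0<\la'\le\la .
\end{equation}
Hence $\tau_\la(v)$ converges to $\tau(v)=\inf_\la(\tau_\la(v)+C\la|v|)$.

For $0\le\la'\le\la$, the Legendre transform of $\max\{\oH_{2\la},-\la'\}$ at $v$ is $\max_{\mu\ge-\la'}F(\mu)$, where $F(\mu):=m^\la_\mu(v)-\mu$. By \eqref{Hbounds}, only slopes in a bounded set matter when $v$ is bounded. So by \eqref{compateq} this maximum equals $\oL_{\la'}(v)+O(\la^3)$. Take $\la'=\la$ and $\la'=0$. Since $F$ is concave,
\[
\oL_\la(v)-\oL(v)=\max_{[-\la,0]}F-F(0)+O(\la^3).
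\]
Finally, \eqref{mcomp} gives $F(-\mu)-F(0)=\mu(1-\tau_\mu(v))+O(\la^2)$ for $0<\mu\le\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN2}]
The formula after \eqref{taumono} shows that $\tau$ is upper semicontinuous and homogeneous, and that $\tau(v)\le C|v|$. The $\oH_\la$ are uniformly locally Lipschitz, so $\{\oH_{2\la}\le0\}$ contains the $c\la$-neighborhood of $\{\oH_{2\la}\le-\la\}$. Hence $\tau_\la(v)\ge c|v|$.

By \eqref{compateq} and \eqref{mlip}, $m^\la_0$ converges to the support function $m_0$ of $\{\oH=0\}$. By \eqref{mcomp} and $m^\la_{-\la}\ge0$, we have $m_0(v)\ge(c\la-C\la^2)|v|$. Fixing a small $\la$ shows that $\{\oH=0\}$ is a neighborhood of $0$.

Let $\mu:=\oH(p)$. For every $v$, \eqref{compateq} and concavity give
\[
p\cdot v\le m^\la_{\mu+o(1)}(v)\le m^\la_0(v)+(\mu+o(1))\tau_\la(v)\qquad\text{as }\la\to0 .
\]
Thus $p\cdot v\le m_0(v)+C\mu|v|$ for all $v$, which means that $\dist(p,\{\oH=0\})\le C\mu$.
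\end{proof}

\begin{cor}\label{HL}
Let $u_\la$ be the Hopf-Lax solution for $\oH_\la$ with Lipschitz datum $u_0$. Then
\[
-C\la^3t\le u_\la-u\le(\la+C\la^3)t,\qquad\lim_{\la\to0}\frac{u_\la(x,t)-u(x,t)}\la=\Theta(x,t).
\]
\end{cor}

\begin{proof}
The inequalities follow from \eqref{compateq} and $\oH_\la\ge-\la$. By \eqref{Lexp}, $(\oL_\la-\oL)(v)/\la\to(1-\tau(v))_+$ for each $v$. Testing the formula for $u_\la$ with points of $Y(x,t)$ shows that the upper limit is at most $\Theta(x,t)$.

Conversely, let $y_\la$ be a minimizer for $u_\la(x,t)$, and put $v_\la:=(x-y_\la)/t$. By \eqref{Hbounds} the $y_\la$ are bounded. Along a subsequence realizing the lower limit, they converge to some $y\in Y(x,t)$. By \eqref{Lexp},
\[
u_\la(x,t)-u(x,t)\ge t(\oL_\la-\oL)(v_\la)\ge t\la\big(1-\tau_\la(v_\la)\big)_+-C\la^2t .
\]
By \eqref{taumono} and the continuity of each $\tau_\la$, we have $\limsup\tau_\la(v_\la)\le\tau((x-y)/t)$. So the lower limit is at least $(t-\tau(x-y))_+$.
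\end{proof}

\section{The proof of the main result}\label{PH}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Fix integers $P,k\ge1$ and a rational $\eta\in(0,1/2)$. For $n\in\mathbb N$ put
\[
\ep_n:=2^{-n},\qquad T:=k2^{n+1},\qquad\la^\pm:=(1\pm\eta)\la_{\ep_n} .
\]
By \eqref{bdef}, $b(\la^\pm)=(1\pm\eta)^{-d/\gamma'}d\log2^n$. Below, $\kappa>0$ is small, depending on $\eta$. The function $\varphi$ is an arbitrary $P$-Lipschitz function, and all estimates are uniform in $\varphi$.

\emph{Step 1: The stopped problem.}
By Proposition~\ref{block}, $\Prob[\mathcal E(\la^-,T^{1+\kappa})^c]\le T^{-\kappa}$ for large $n$. We apply the Borel-Cantelli lemma and Lemma~\ref{iterate}. Almost surely, as $n\to\infty$,
\begin{equation}\label{step1}
\sup_{|x|\le T,\ t\le T}\big|S^{\la^-}_t\varphi(x)-U(x,t)\big|=o(\la^-T),
\end{equation}
where $U$ is the Hopf-Lax solution for $\oH_{\la^-}$ with datum $\varphi$.

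\emph{Step 2: Waiting in a clearing.}
We claim that almost surely, for large $n$,
\begin{equation}\label{wait}
S_s\varphi(y)\le\varphi(y)+\la^+s+T^{1-\kappa/2}\qquad\text{for }|y|\le2T^2\text{ and }s\le T .
\end{equation}
By Corollary~\ref{clear}, there is a measure $m$, supported in a ball of radius at most a power of $\log T$, for which
\begin{equation}\label{trap}
I(m)+\int V*\zeta\,dm\le\la^+
\end{equation}
holds with probability at least $T^{-d(1-3\kappa)}$. Each ball of radius $T^{1-\kappa}$ contains at least $T^{d(1-2\kappa)}$ translates of $m$ for which these events are independent. All of them fail with probability at most $\exp(-T^{d\kappa})$. We can cover $\overline B_{2T^2}$ by polynomially many such balls. So almost surely, for large $n$, each $y$ as in \eqref{wait} has a translate of $m$ satisfying \eqref{trap} supported in $B(y,2T^{1-\kappa})$. We again call it $m$.

Replacing $\varphi$ by $\varphi*\zeta$ changes both sides of \eqref{wait} by at most $C$. Apply Lemma~\ref{reg} to $v(\cdot,s)=S_s\varphi$ with $r=1$. By \eqref{Vlog}, its conclusions hold at each point of $B_{3T^2}$ with $G=C(\omega)\log T$. Integrating \eqref{vrsub} against $m$ gives
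\[
\frac d{ds}\int v_1(\cdot,s)\,dm\le I(m)+\int V*\zeta\,dm\le\la^+ .
\]
Therefore
\[
v(y,s)\le\int v_1(\cdot,s)\,dm+CGT^{1-\kappa}\le\varphi(y)+\la^+s+CGT^{1-\kappa},
\]
which proves \eqref{wait}.

\emph{Step 3: Comparison of the two problems.}
Let $|x|\le T$ and $t\le T$. Take $(\alpha,\sigma)$ confined to $\overline B(x,T^2)$ whose cost is at most $S^{\la^-}_t\varphi(x)+C$. Such a pair exists by Lemma~\ref{basic}(iii) if $t\ge1$, and $\sigma=0$ will do if $t<1$. Use this pair in \eqref{DPP}, and apply \eqref{wait} at $y=X_\sigma$. We obtain
\[
S^{\la^-}_t\varphi(x)\le S_t\varphi(x)\le S^{\la^-}_t\varphi(x)+(\la^+-\la^-)t+T^{1-\kappa/2}+C .
\]

\emph{Step 4: Conclusion.}
Let $u_0$ be $P$-Lipschitz and $\ep_{n+1}\le\ep\le\ep_n$. Take $\varphi=\ep^{-1}u_0(\ep\,\cdot)$. Since $\la_\ep/\la_{\ep_n}\to1$, Step~3 and \eqref{step1} give, uniformly for $|x|\le k$ and $t\le k$,
\[
u_{\la^-}(x,t)-o(\la_\ep)\le u^\ep(x,t)\le u_{\la^-}(x,t)+2\eta\la_\ep t+o(\la_\ep).
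\]
By Corollary~\ref{HL}, all limit points of $(u^\ep-u)(x,t)/\la_\ep$ lie between $(1-\eta)\Theta(x,t)$ and $(1-\eta)\Theta(x,t)+2\eta t$. The same corollary shows that this ratio lies between $-o(1)$ and $(1+\eta)t+o(1)$, uniformly. To finish, intersect the events of full probability over $P,k,\eta$, and let $\eta\to0$.
\end{proof}

\section{A probabilistic interpretation}\label{P}

Let $H(p)=|p|^2$. The substitution $e^{-\phi}$ identifies $\Lambda(U)$ with the bottom of the spectrum of $-\Delta+U$. By symmetric rearrangement, $\la_*$ is then the principal Dirichlet eigenvalue of $-\Delta$ in the ball of unit volume. For $u_0=0$, Theorem~\ref{MAIN} reduces to the theorem of Sznitman \cite{Sz93}. In this quadratic case, the conclusions of Theorem~\ref{MAIN2} about $\oH$ correspond to the nondegeneracy of his Lyapunov exponents and to his bound on crossing times \cite{Szb,SzCV}.

Now fix $v\in\Rd$ and take $u_0(y)=K|y+v|$, with $K$ so large that $Y(0,1)=\{-v\}$. With $X=\sqrt2Z$, the Feynman-Kac formula turns Theorem~\ref{MAIN} into the following statement. Almost surely, as $t\to\infty$,
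\begin{multline*}
-\log\EZ\exp\Big(-\int_0^tV(X_s)\,ds-K|X_t+tv|\Big)\\
=t\oL(v)+\la_*\Big(\frac\nu d\Big)^{2/d}\frac t{(\log t)^{2/d}}\Big(\big(1-\tau(v)\big)_++o(1)\Big).
\end{multline*}
The first term is the rate function of \cite{Sz94}. The second term is nonzero exactly when $\tau(v)<1$, and by Theorem~\ref{MAIN2} these velocities form a bounded neighborhood of the origin.

We leave two questions open. For non-quadratic $H$ we do not identify the optimal shape in \eqref{lastar}; for a fixed domain, the corresponding quantity is related to the ergodic constant of Lasry and Lions \cite{LL}. We also do not decide whether $\tau$, which is a left derivative at $\mu=0$, equals the right derivative of the support function of $\{\oH\le\mu\}$. Neither point is needed above.

\appendix
\section{Auxiliary lemmata}\label{A}

The first lemma spreads a potential over nearby points. Its gradient bound is proportional to the amount supplied, which is what allows its use at the critical strength $\theta^{-\gamma'}$.

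\begin{lem}\label{supply}
Let $g:\Rd\to[0,1]$ be measurable, $\theta>0$ and $\delta\in(0,1)$. Let $O$ be the union of the vacant $\theta$-cubes. There are a Lipschitz function $\Psi$ and a function $s:\Rd\to[0,1]$ such that
\[
-\Delta\Psi\le g-s,\qquad s\ge c_0\delta\,\one_{O^c},\qquad|D\Psi|\le C\theta s/\delta,\qquad|\Psi|\le C\theta^2 .
\]
The constants $c_0$ and $C$ depend only on $d$.
\end{lem}

\begin{proof}
Put $r:=4\sqrt d\,\theta$ and $\chi:=\one_{B_r}/|B_r|$. Let $\psi$ be the radial function supported in $\overline B_r$ with $\Delta\psi=\chi-\delta_0$, where $\delta_0$ is the Dirac mass. Then $|D\psi(y)|\le C|y|^{1-d}$ and $\|\psi\|_{L^1}\le C\theta^2$. Set $g':=g\one_{O^c}$, $\Psi:=\psi*g'$ and $s:=\chi*g'$. Then $-\Delta\Psi=g'-s\le g-s$.

If $\dist(x,O^c)\le r/2$, then $B(x,r)$ contains a cube which is not vacant. So $s(x)\ge c_0\delta$, and $|D\Psi(x)|\le C\theta\le C\theta s(x)/\delta$. Otherwise $g'=0$ in $B(x,r/2)$, and $|D\Psi(x)|\le Cr^{1-d}\int_{B(x,r)}g'\le C\theta s(x)$.
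\end{proof}

The second lemma glues subsolutions which are given on well separated clusters.

\begin{lem}\label{glue}
There are $C_1,C_2$, depending only on $d$ and $H$, with the following property. Let $\theta,\kappa\in(0,1)$, $n\in\mathbb N$, $A\ge1$ and $0\le\la\le A$. We call $A$ the strength, and put
\[
G:=C_1\big(A+(\kappa\theta)^{1-\gamma'}\big),\qquad\Gamma:=nG^{\gamma+1}.
\]
Let $O$ be a union of $\theta$-cubes. Link two of these cubes if their distance is at most $\Gamma$, and call the connected components clusters. Suppose that each cluster $\cC$ has at most $n$ cubes and admits an $(A\one_{(\cC^+)^c},\la)$-subsolution in its $\Gamma$-neighborhood. Then there is a $(C_2A\one_{O^c},\la)$-subsolution $\phi$ in $\Rd$ with $|\phi|+|D\phi|\le C\Gamma$.
\end{lem}

\begin{proof}
Fix a cluster $\cC$ and mollify its subsolution at scale $\kappa\theta/4$. This gives a smooth $(A\one_{\cC^c},\la)$-subsolution $\psi$ in the $\Gamma/2$-neighborhood of $\cC$. By \eqref{cacc}, $|D\psi|\le G$ if $C_1$ is large.

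The set $\psi(\cC)$ is covered by $n$ intervals of length $\sqrt d\,G$. We can therefore choose a smooth $\Phi:\R\to\R$ with
\[
0\le\Phi'\le1,\qquad\Phi'=1\text{ near }\psi(\cC),\qquad|\Phi''|\le CG^{-2},\qquad|\Phi|\le CnG^2 .
\]
Put $\chi:=\Phi(\psi)$. Since $H(\Phi'D\psi)\le\Phi'H(D\psi)$, we have $-\Delta\chi+H(D\chi)\le A+C$.

Let $0\le\xi\le1$ equal $1$ near $\cC$ and vanish outside the $\Gamma/3$-neighborhood of $\cC$, with $|D\xi|\le C/\Gamma$ and $|D^2\xi|\le C/\Gamma^2$. By the choice of $\Gamma$, the quantities $|D\xi||D\chi|$, $|\chi\Delta\xi|$ and $G^{\gamma-1}|\chi D\xi|$ are at most $C$. Using \eqref{Hlip} and $H(\xi D\chi)\le\xi H(D\chi)$, we get
\[
-\Delta(\xi\chi)+H(D(\xi\chi))\le A+C\le C_2A-\la\qquad\text{in }\Rd .
\]
On $\cC$, the function $\xi\chi$ has the same derivatives as $\psi$, so the left side is at most $-\la$ there. The functions $\xi\chi$ of different clusters have disjoint supports, and their sum is the required $\phi$.
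\end{proof}

\end{document}
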